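\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{lab}[prop]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sy}{\mathcal{S}_2}
\newcommand{\ol}{\overline}
\renewcommand{\theta}{\vartheta}
\renewcommand{\subset}{\subseteq}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gram}{Gram}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\type}{type}
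\DeclareMathOperator{\Res}{Res}

\title[Faces of Gram spectrahedra of ternary quartics]{The Faces of the Gram Spectrahedron of Every Nonnegative Ternary Quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the faces of Gram spectrahedra of ternary quartics without assuming smoothness or genericity. A representation of a positive definite quartic as a sum of three squares defines a map $\P^2(\R)\to S^2$, and we show that its degree modulo 2 governs the Steiner graph. This explains the two copies of $K_4$ in the smooth case and gives the graph for all seven singular types. For smooth quartics we lower Vill's bound of six faces of dimension 1 to the sharp bound three and find all their configurations. The faces of dimension 2 are parametrized by two real projective planes with convex holes. In the smooth case one of the planes has exactly four holes, one around each real bitangent.
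\end{abstract}

\maketitle

\section{Introduction}

Write $R_d=\R[x,y,z]_d$ and let $\mu\colon\sy R_2\to R_4$ be the multiplication map on symmetric tensors. The representations of a quartic $f\in R_4$ as a sum of squares, taken modulo orthogonal transformations, are the points of the compact convex set
\[
\gram(f)=\{\theta\in\sy R_2\colon \theta\succeq0,\ \mu(\theta)=f\},
\]
its Gram spectrahedron. Hilbert \cite{hilbert} proved that this set contains a tensor of rank at most 3 whenever $f$ is positive semidefinite (psd). If $f$ is also smooth, there are exactly eight such tensors, all of rank 3 \cite{prss}. Scheiderer \cite{sch10} extended the count to singular quartics.

Plaumann, Sturmfels and Vinzant \cite{psv} introduced the Steiner graph, which records the pairs of these tensors that are joined by a segment in the boundary of $\gram(f)$. They found two disjoint copies of $K_4$ in it. Vill \cite{vill} proved that it equals $K_4\sqcup K_4$ for every smooth psd quartic. He also showed that $\gram(f)$ then has a face of dimension 2 and at most six faces of dimension 1, and he left open whether six is attained. For generic $f$ he found no faces of dimension 1, and extreme points of all ranks $3,4,5$. The normal cones and the two-parameter family of 2-dimensional faces of a general quartic are studied further in \cite{villint}.

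In this paper we remove the hypotheses on $f$ and make the statements exact. If $f$ has a real zero, all proper faces are points (Proposition~\ref{prop:realzero}). So let $f$ be positive definite. To a representation $f=q_1^2+q_2^2+q_3^2$ we attach its \emph{parity}, the degree modulo 2 of
\[
(q_1,q_2,q_3)/\sqrt f\colon\ \P^2(\R)\to S^2.
\]
Two tensors of rank 3 are adjacent in the Steiner graph if and only if they have the same parity or a common base-point (Theorem~\ref{thm:adjacent}). For smooth $f$, the two copies of $K_4$ are therefore distinguished by the sign of the resultant of $q_1,q_2,q_3$ (Corollary~\ref{cor:res}). We obtain the Steiner graph of every positive definite quartic (Theorem~\ref{thm:graphs}). There are eight graphs, and only the one for smooth quartics is disconnected.

We then list all faces of positive dimension. Every real line gives two faces of $\gram(f)$, and every face of dimension 2 is one of these. Theorem~\ref{thm:twofaces} says for exactly which lines the dimension is 2. For smooth $f$ there are at most three faces of dimension 1, all in the even $K_4$. They form the empty set, one segment, two disjoint segments, or three segments with a common endpoint, and each case occurs (Theorem~\ref{thm:edges}). This settles the question in \cite{vill}. Among all positive definite quartics that are not squares the sharp bound is four (Theorem~\ref{thm:singedges}). These are also precisely the positive definite quartics with extreme points of all ranks $3,4,5$ (Corollary~\ref{cor:strata}).

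The proofs in \cite{psv,vill} rest on Cayley octads and Steiner complexes. We use instead the signatures of the tensors in $\ker\mu$ and the restriction of Gram tensors to real lines, both of which remain available for singular curves. Section~\ref{sec:faces} determines the possible images of faces. Section~\ref{sec:nets} introduces parity and relates it to restrictions. Section~\ref{sec:steiner} treats the Steiner graph, and Section~\ref{sec:gram} the faces of rank 5 and 4.

\section{Facial structure and relations}\label{sec:faces}

We write $p\odot q=\frac12(p\otimes q+q\otimes p)$ and $[p]=p\odot p$. For a complex form $g$ we have $g\odot\ol g=[\operatorname{Re}g]+[\operatorname{Im}g]$. Throughout, $r=x^2+y^2$, changes of coordinates are real, and faces are nonempty.

A functional $X\in R_2^\vee$ is identified with the symmetric $3\times3$ matrix of the form $(a,b)\mapsto X(ab)$ on $R_1$. The matrices of rank 1 are the nonzero multiples of evaluations at real points. A tensor $\theta\in\sy R_2$ is a quadratic form on $R_2^\vee$, and its \emph{image} is $\im\theta=(\ker\theta)^\perp$. Thus $\sum_j[q_j]$ has image $\spn(q_j)$. A \emph{base-point} of $\theta$ is a common zero of $\im\theta$ in $\P^2(\C)$. It is a singular point of $\mu(\theta)$. The elements of $\ker\mu$ are called \emph{relations}.

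We use the following two known results.

\begin{thm}[{\cite{rg,sch18}}]
Let $\theta\in\gram(f)$ have image $U$. The face containing $\theta$ in its relative interior is $F=\{\theta'\in\gram(f)\colon\im\theta'\subset U\}$, and
\[
\dim F=\dim(\ker\mu\cap\sy U)=\tbinom{\dim U+1}2-\dim U^2,
\]
where $U^2=\mu(\sy U)$.
\end{thm}

We call $U$ the image and $\dim U$ the rank of $F$. An \emph{edge} always means a face of dimension 1.

\begin{thm}[{\cite{finsler,calabi}}]\label{thm:finsler}
Let $A,B$ be quadratic forms on $\R^n$. If $A$ is positive at all nontrivial zeros of $B$, then $A+tB\succ0$ for some $t\in\R$. If $n\ge3$ and $A,B$ have no common nontrivial real zero, then $\spn(A,B)$ contains a definite form.
\end{thm}

\begin{lem}\label{lem:rel}
The relations are the forms $K_\Lambda(X)=\tr(\Lambda\adj X)$ with $\Lambda$ a symmetric $3\times 3$ matrix. Up to a scalar and a change of coordinates, a nonzero relation either has signature $(1,5)$ or is one of
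\begin{align*}
K_1&=x^2\odot y^2-[xy],\\
K_2^\pm&=z^2\odot(x^2\pm y^2)-[xz]\mp[yz],\\
K_3&=[2z^2]+[x^2-y^2]+[2xy]-[r-2z^2]-[2xz]-[2yz].
\end{align*}
In particular, no relation has rank $1$, $2$ or $5$.
\end{lem}
\begin{proof}
The $K_\Lambda$ vanish on matrices of rank 1, so they are relations. They span a space of dimension $6=21-15=\dim\ker\mu$. Changes of coordinates act on $\Lambda$ by congruence. For $\Lambda=I$ we get $\frac12((\tr X)^2-\tr X^2)$, of signature $(1,5)$. The remaining classes are represented up to sign by $\diag(0,0,1)$, $\diag(\pm1,1,0)$ and $\diag(4,4,-4)$, which give the displayed tensors.
\end{proof}

\begin{prop}\label{prop:realzero}
If a psd quartic $f$ has a real zero, then $\gram(f)$ has dimension $0$, $1$ or $3$, and all its proper faces are points.
\end{prop}
\begin{proof}
All images lie in the 5-dimensional space $W$ of quadratic forms vanishing at the zero, and $\dim W^2=12$. So a face of rank 5 equals $\gram(f)$ and has dimension 3.

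Let $F$ be a face of positive dimension with image $U$, where $\dim U\le4$. Then $U$ has a real base-point and contains the image of a nonzero relation. By Lemma~\ref{lem:rel} there are two cases, and $\dim F=1$ in both. In the first, $U=\im K_2^-$ consists of all quadratic forms through two real zeros of $f$, so $F=\gram(f)$. In the second, $U=\R[x,y]_2+\R zl$ with $l\in\R[x,y]_1$, possibly zero. Then every sum of squares representation of $f$ has the shape $\sum_j(zl_j+p_j)^2$ with binary forms $l_j,p_j$ and $\sum_j l_j^2\in\R l^2$. Hence all $l_j$ lie in $\R l$, and again $F=\gram(f)$.
\end{proof}

\emph{From now on $f$ is positive definite.} Then no $\theta\in\gram(f)$ has a real base-point, that is, $\ker\theta$ contains no matrix of rank 1. By Hilbert's theorem $f$ is an interior point of the cone of sums of squares. So $\gram(f)$ contains a positive definite tensor and has dimension 6.

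The next proposition refines the dimension counts in \cite{villdim} and \cite[\S5]{vill}.

\begin{prop}\label{prop:images}
Let $F$ be a proper face of positive dimension with image $U$. In suitable coordinates one of the following holds.
\begin{enumerate}
\item $U=\spn(x^2,xy,y^2,z^2)$ and $\dim F=1$.
\item $U=E:=\spn(r,xz,yz,z^2)$ and $\dim F=1$.
\item $U=zR_1+\spn(p_1,p_2)$ with coprime $p_1,p_2\in\R[x,y]_2$, and $\dim F=2$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $U$ contains the image of $K_1$ or $K_2^\pm$. Suppose $\dim U\le4$. As there is no real base-point, either $U=\im K_2^+=E$, or $U=\R[x,y]_2+\R q$ with $q(0,0,1)\ne0$. In the latter case we complete the square in $q$ to get (i). In both cases $\dim U^2=9$.

Suppose $U=X^\perp$ is a hyperplane. Then $X$ has a vanishing principal $2\times2$ block or a vanishing row, so it is singular. We may assume $z\in\ker X$, which means $zR_1\subset U$. The remaining pencil of binary forms has no real base-point. It has no nonreal one either, since only one binary quadratic form up to scalars vanishes at a given conjugate pair. Thus $p_1,p_2$ are coprime and $UR_1=R_3$. It follows that $U^2=zR_3\oplus\spn(p_1^2,p_1p_2,p_2^2)$ has dimension 13.
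\end{proof}

We call the faces in (i) \emph{reflection edges} and those in (ii) \emph{singular edges}.

\begin{lab}\label{lab:reflection}
In case (i) we can rescale $z$ and complete the square to get
\begin{equation}\label{eq:refl}
f=(z^2+p)^2+h,\qquad F=[z^2+p]+\gram(h),
\end{equation}
where $p\in\R[x,y]_2$ and $h\in\R[x,y]_4$ is positive definite. Conversely, every such expression for $f$ gives a reflection edge. The quartic is invariant under the reflection $z\mapsto-z$, and $U$ is the space of invariant quadratic forms. We call $(0:0:1)$ the \emph{center} and $z=0$ the \emph{mirror} of $F$. This is a real version of the normal form in \cite[\S5]{vill}.
\end{lab}

Singular points of $f$ are nonreal, so any one of them can be moved to $P=(1:i:0)$. The space $E$ consists of the real quadratic forms vanishing at $P$.

\begin{lem}\label{lem:sing}
Let $f$ be singular at $P$. There are a basis $e_0,\dots,e_3$ of $E$ with $K_2^+=[e_0]-[e_1]-[e_2]-[e_3]$ and numbers $a_1\ge a_2\ge a_3>0$ with the following properties.
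\begin{enumerate}
\item The tensors in $\gram(f)$ with base-point $P$ form a singular edge. Its endpoints are
\begin{align*}
\theta_0&=a_3[e_0]+(a_1-a_3)[e_1]+(a_2-a_3)[e_2],\\
\theta_1&=a_1[e_1]+a_2[e_2]+a_3[e_3].
\end{align*}
\item The form $e_0$ is definite. The map $(e_1,e_2,e_3)/e_0\colon\P^2(\R)\to S^2$ contracts the line $z=0$ to a point and is a diffeomorphism between the complements.
\item An endpoint of rank $3$ has image $\spn(u,zl_1,zl_2)$, where $u\equiv r\bmod z$ and $u$ does not vanish at the common zero of $l_1,l_2\in R_1$. Its only base-points are $P,\ol P$.
\end{enumerate}
\end{lem}
\begin{proof}
Being singular at $P$ and $\ol P$, the form $f$ lies in $\R r^2+zr\,\R[x,y]_1+z^2R_2=E^2$. Choose $\tau\in\sy E$ with $\mu(\tau)=f$. The map $(r:xz:yz:z^2)$ sends $\{z\ne0\}$ isomorphically onto the part $u_3\ne0$ of the quadric $u_0u_3=u_1^2+u_2^2$, which is the zero set of $K_2^+$ in $\P E^\vee$. The quadric has one further real point, the image of the real line $z=0$. Hence $\tau$ is positive at all nontrivial real zeros of $K_2^+$ in $E^\vee$.

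By Theorem~\ref{thm:finsler} we may take $\tau$ positive definite on $E^\vee$. Diagonalize $\tau$ and $K_2^+$ simultaneously, so that $\tau=\sum_{j=0}^3b_j[e_j]$. Then (i) holds with $a_j=b_0+b_j$, and (ii) follows from the description of the map. Part (iii) holds because the image lies in $E$ and has no real base-point.
\end{proof}

Thus singular edges correspond bijectively to conjugate pairs of singular points.

\begin{lab}\label{lab:types}
Lemma~\ref{lem:sing} also classifies the singular positive definite quartics. If the $a_j$ are distinct, the quadrics $\theta_1$ and $K_2^+$ meet in a smooth curve of genus 1. Then $f$ is irreducible of geometric genus 1, so it has two nodes or two cusps. If $a_1=a_2>a_3$, then $f=a_1e_0^2-(a_1-a_3)e_3^2$ defines two distinct real conics. If $a_1>a_2=a_3$, it defines two distinct conjugate conics. If $a_1=a_3$, then $f$ is a square.

All these conics are smooth, because every complex line has a real point. Two distinct ones meet in four nodes or in two tacnodes.

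If $\gram(f)$ contains a tensor $g\odot\ol g$ of rank at most 2, then $f=g\ol g$ is singular, and every singular point is a common zero of $g$ and $\ol g$. So this tensor is the endpoint $\theta_0$ of every singular edge. In particular it is unique, and it exists exactly when $a_2=a_3$.
\end{lab}

\section{Real lines and nets of conics}\label{sec:nets}

We denote a real line and its equation by the same letter $\ell$, and we write $|_\ell$ for restriction to the line. If $\theta\in\gram(f)$ has image $U$, then $\theta|_\ell\in\gram(f|_\ell)$ has image $U|_\ell$.

\begin{dfn}
Let $W$ be a space of real binary quadratic forms with $\dim W\le 2$ and no real base-point. It has \emph{type $0$} if it contains a definite form and \emph{type $1$} otherwise. The type of a tensor is that of its image.
\end{dfn}

If $\dim W=2$, then $W=X^\perp$ for an invertible symmetric $2\times2$ matrix $X$. The type is 0 if $X$ is indefinite, and then $W$ is equivalent to $\spn(x^2,y^2)$. The type is 1 if $X$ is definite, and then $W$ is equivalent to $\spn(x^2-y^2,xy)$.

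\begin{lab}\label{lab:Fk}
The spectrahedron $\gram(f|_\ell)$ is a segment of tensors $\tau+t\det$, where $\tau\succ0$ and $\det$ is the determinant on symmetric $2\times2$ matrices. At the upper end, $\det$ is negative on the kernel, so this end has type 0. At the lower end, $\det$ is positive on the kernel, so this end has rank 2 and type 1.

Fix $\theta_*\in\mu^{-1}(f)$ and put $t_\ell(\theta_*+K_\Lambda)=\ell^T\Lambda\ell$. The restriction $K_\Lambda|_\ell$ is $(\ell^T\Lambda\ell)\det$ up to a positive factor independent of $\Lambda$. So $t_\ell(\theta)$ is an increasing affine function of the parameter $t$ of $\theta|_\ell$. Let
\[
F_0(\ell),\ F_1(\ell)\subset\gram(f)
\]
be the faces on which $t_\ell$ is maximal and minimal, respectively. They are disjoint because $\dim\gram(f)=6$. If $\theta|_\ell$ has rank at most 2 and type $k$, then
\begin{equation}\label{eq:Fk}
F_k(\ell)=\{\theta'\in\gram(f)\colon\theta'|_\ell=\theta|_\ell\}.
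\end{equation}
In particular, every face of dimension 2 is some $F_k(\ell)$, by Proposition~\ref{prop:images}.
\end{lab}

\begin{dfn}
Let $U=\spn(q_1,q_2,q_3)\subset R_2$ have no real base-point, and put $q=(q_1,q_2,q_3)$. The \emph{parity} $\pi(U)\in\{0,1\}$ is the degree modulo 2 of $q/\|q\|\colon\P^2(\R)\to S^2$. A tensor $\theta$ of rank at most 3 is \emph{even} or \emph{odd} according to $\pi(\theta):=\pi(\im\theta)$.
\end{dfn}

This is a standard invariant. See \cite{vassiliev} for the topology of the space of such triples. It does not depend on the spanning triple, and it is locally constant in $U$. It vanishes if $\dim U\le2$ or if $U$ contains a nonzero psd form, since the map is then not surjective.

\begin{lem}\label{lem:parity}
If $U=\spn(p_1,p_2,\ell m)$ with real lines $\ell,m$ has no real base-point, then
\[
\pi(U)\equiv\type(U|_\ell)+\type(U|_m)\pmod2.
\]
\end{lem}
\begin{proof}
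If the lines coincide, both sides vanish. Otherwise the preimage of the equator $S^1\subset S^2$ is $\ell\cup m$. The map $\ell\to S^1$ given by $(p_1,p_2)$ has degree $0$ in type 0, where it is not surjective. It has degree $\pm1$ in type 1, as the pair $(x^2-y^2,2xy)$ shows. The same holds for $m$. Choose a regular value of both maps other than the image of $\ell\cap m$. At each of its preimages, $\ell m$ has nonzero derivative transversal to the line. So it is a regular value of the map to $S^2$, and counting preimages proves the formula.
\end{proof}

The next statement is the main tool of the paper.

\begin{prop}\label{prop:key}
Let $\theta\in\gram(f)$, and suppose that $\theta|_\ell$ has rank $2$ and type $k$. If $\rk\theta=3$ and $\pi(\theta)\ne k$, then $F_k(\ell)=\{\theta\}$. In all other cases $\dim F_k(\ell)=2$.
\end{prop}
\begin{proof}
Write $U=\im\theta=\spn(p_1,p_2)\oplus\ell M$ with $M\subset R_1$, and put $\widehat U=U+\ell R_1$. For $p=\sum_ja_jb_j\in\spn(p_1,p_2)$ with $a_j,b_j\in R_1$, consider the relation
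\[
\rho_p=\sum\nolimits_j\ell a_j\odot\ell b_j-\ell^2\odot p\ \in\sy\widehat U.
\]
The map $p\mapsto\rho_p$ is linear and injective. As in Proposition~\ref{prop:images}(iii), the relations in $\sy\widehat U$ form a space of dimension 2, so each of them is some $\rho_p$. By \eqref{eq:Fk}, the face $F_k(\ell)$ consists of the psd tensors $\theta+\rho_p$.

The kernel of $\theta$ on $\widehat U^\vee$ is $(\widehat U/U)^\vee=(R_1/M)^\vee$. This is the zero set $Z\subset\R^3$ of $M$, of dimension $5-\rk\theta$. The restriction of $\rho_p$ to it is $p|_Z$. Hence $\theta+\rho_p\succeq0$ implies $p|_Z\succeq0$. Conversely, if $p|_Z\succ0$, then $\theta+\varepsilon\rho_p$ is psd with image $\widehat U$ for small $\varepsilon>0$, and so $\dim F_k(\ell)=2$.

Such a $p$ exists trivially if $\rk\theta=5$. It exists if $\rk\theta=4$, because $Z$ is then a real point, which is not a base-point. It exists if $\rk\theta=2$ by Theorem~\ref{thm:finsler}. If $\rk\theta=3$, then $M=\R m$, and $U|_m$ has type $\pi(\theta)+k \bmod 2$ by Lemma~\ref{lem:parity}. If this type is 0, a suitable $p$ exists. If it is 1, every $p\ne0$ is indefinite on $Z$, and $F_k(\ell)=\{\theta\}$.
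\end{proof}

\begin{lab}\label{lab:cubic}
Let $U\subset R_2$ be 3-dimensional without complex base-points. Then $\R[x,y,z]/(U)$ is a complete intersection, hence Gorenstein with Hilbert function $1,3,3,1$. So $UR_2=R_4$, and up to a scalar there is a unique $0\ne\Phi\in R_3^\vee$ vanishing on $UR_1$. For any $\Phi\in R_3^\vee$ and $\ell\in R_1$ we define $\Phi_\ell\in R_2^\vee$ by $\Phi_\ell(p)=\Phi(\ell p)$. In the present situation, Gorenstein duality says that $\ell\mapsto\Phi_\ell$ is an isomorphism $R_1\to U^\perp$ and that
\[
\ell m\in U\iff m\in\ker\Phi_\ell.
\]
\end{lab}

\begin{lem}\label{lem:res}
If $U=\spn(q_1,q_2,q_3)$ has no base-point, then the resultant $\Res(q_1,q_2,q_3)$, normalized by $\Res(x^2,y^2,z^2)=1$, has sign $(-1)^{\pi(U)}$.
\end{lem}
\begin{proof}
The cubic $\ell\mapsto\det\Phi_\ell$ has a nontrivial real zero, so $U=\spn(p_1,p_2,\ell m)$. A change of basis in $U$ multiplies the resultant by a fourth power, and
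\[
\Res(p_1,p_2,\ell m)=\Res(p_1,p_2,\ell)\Res(p_1,p_2,m).
\]
Up to positive numbers, the factors are the binary resultants of $U|_\ell$ and $U|_m$. Their signs do not depend on bases or coordinates. Since $\Res(x^2,y^2)=1$ and $\Res(x^2-y^2,xy)=-1$, Lemma~\ref{lem:parity} gives the claim.
\end{proof}

\section{The Steiner graph}\label{sec:steiner}

We extend the definition in \cite{psv,vill} to singular quartics.

\begin{dfn}
The \emph{vertices} of the \emph{Steiner graph} of $f$ are the tensors of rank at most 3 in $\gram(f)$. Two distinct vertices are \emph{adjacent} if the segment between them lies in the boundary of $\gram(f)$, that is, if their sum has rank at most 5.
\end{dfn}

All vertices are extreme points by Proposition~\ref{prop:images}, and the endpoints of every edge are vertices. A vertex of rank at most 2 is adjacent to all others.

\begin{thm}\label{thm:adjacent}
Let $f$ be any positive definite quartic. Two distinct vertices of rank $3$ are adjacent if and only if they have the same parity or a common base-point. The endpoints of a singular edge have opposite parities. The endpoints of a reflection edge are both even.
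\end{thm}
\begin{proof}
By Lemma~\ref{lem:sing}(ii), the endpoint $\theta_0$ of a singular edge is even and $\theta_1$ is odd. Next take a reflection edge \eqref{eq:refl} and the line $\ell=y$. All tensors on the edge restrict to the same tensor on $\ell$, with image $\spn(x^2,z^2)$. So the edge lies in $F_0(\ell)$, and its endpoints are even by Proposition~\ref{prop:key}.

Let $\theta\ne\theta'$ have rank 3. If they have a common base-point, they are the endpoints of a singular edge and so adjacent. If they are adjacent without a common base-point, they lie on a reflection edge or on a face $F_k(\ell)$ of dimension 2. In the first case both are even. In the second both have parity $k$ by Proposition~\ref{prop:key}.

It remains to show that non-adjacent $\theta,\theta'$ have opposite parities. Their images are complementary, so the relation $\theta-\theta'$ has signature $(3,3)$. By Lemma~\ref{lem:rel} we may change coordinates, and swap $\theta$ and $\theta'$ if necessary, so that $\theta-\theta'$ is a positive multiple of $K_3$. Then $K_3$ is negative definite on $\ker\theta$.

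Consider all 3-dimensional subspaces $N\subset R_2^\vee$ on which $K_3$ is negative definite. In coordinates diagonalizing $K_3$ they are the graphs of the strict contractions $\R^3\to\R^3$, so they form a connected set. None contains a matrix of rank 1, because $K_3$ vanishes on such matrices. Hence $\pi(N^\perp)$ is defined and constant on this set, and
\[
\pi(\theta)=\pi\bigl(\spn(z^2,x^2-y^2,xy)\bigr)=0.
\]
The same argument with positive definite subspaces gives
\[
\pi(\theta')=\pi\bigl(\spn(r-2z^2,xz,yz)\bigr).
\]
This space has type 0 on $z=0$ and type 1 on $y=0$. So $\pi(\theta')=1$ by Lemma~\ref{lem:parity}.
\end{proof}

\begin{cor}\label{cor:res}
Let $f=p_1^2+p_2^2+p_3^2=q_1^2+q_2^2+q_3^2$ be inequivalent representations of a smooth quartic. They are adjacent if and only if $\Res(p_1,p_2,p_3)$ and $\Res(q_1,q_2,q_3)$ have the same sign.
\end{cor}
\begin{proof}
There are no base-points, so Lemma~\ref{lem:res} applies.
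\end{proof}

We now count the vertices of each parity. Let $\theta=[q_1]+[q_2]+[q_3]$ have rank 3. Give $U=\im\theta$ the scalar product for which the $q_j$ are orthonormal, and let $\Omega\subset\P(U_\C)$ be the conic of isotropic vectors. It has no real points. Its conjugate pairs $\{g,\ol g\}$ correspond, after scaling $g$, to the decompositions
\[
\theta=[q]+g\odot\ol g.
\]
If $g=ab$ is a product of complex linear forms, we call $[q]+a\ol b\odot\ol ab\in\gram(f)$ a \emph{flip} of $\theta$. It depends only on the pair $\{g,\ol g\}$. For smooth $f$, this is the regrouping of four syzygetic bitangents used in \cite[Lemma~6.4]{psv}.

\begin{lem}\label{lem:flip}
If $\theta\ne\theta'$ are vertices of rank $3$ and equal parity, then $\theta'$ is a flip of $\theta$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:adjacent}, $\theta+\theta'$ has rank 4 or 5. In rank 5 the images meet in a line $\R q$, and after scaling $q$ we can write $\theta=[q]+g\odot\ol g$ and $\theta'=c[q]+g'\odot\ol{g'}$. Since no relation has rank 5, we have $c=1$. In rank 4 the tensors are the endpoints of a reflection edge, and \eqref{eq:refl} gives expressions of the same shape with $c=1$.

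Thus $g\ol g=g'\ol{g'}$, and $g'$ is proportional to neither $g$ nor $\ol g$. By unique factorization $g=ab$, and $g'$ equals $a\ol b$ or $\ol ab$ up to a factor of modulus 1.
\end{proof}

\begin{thm}\label{thm:graphs}
The vertices and the Steiner graph of a positive definite quartic are as follows. The columns ``even'' and ``odd'' count vertices of rank $3$.
\begin{center}\upshape\small
\begin{tabular}{l|c|c|c|l}
curve & even & odd & rank $\le2$ & Steiner graph\\ \hline
smooth & 4&4&0& $K_4\sqcup K_4$\\
irreducible, 2 nodes &3&3&0& two triangles and a bridge\\
irreducible, 2 cusps &2&2&0& path on 4 vertices\\
real conics, 4 nodes &2&2&0& 4-cycle\\
real conics, 2 tacnodes &1&1&0& $K_2$\\
conjugate conics, 4 nodes &2&2&1& two triangles sharing a vertex\\
conjugate conics, 2 tacnodes &1&1&1& path on 3 vertices\\
double conic &0&$\infty$&1& complete
\end{tabular}
\end{center}
\end{thm}

The graph in the first row is Vill's theorem \cite[\S4]{vill}. For the total numbers of vertices see also \cite{sch10}. We use the count in \cite{prss} for the first row and derive the other counts directly.

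\begin{proof}
\emph{Smooth quartics.} If $ab\in\Omega$, then $f=q^2+ab\ol a\ol b$, so $a$ and $b$ are bitangents. There are only 28 bitangents, so $\Omega$ is not contained in the cubic of reducible forms. By B\'ezout's theorem it contains at most three conjugate pairs of reducible forms. Each parity therefore occurs at most four times by Lemma~\ref{lem:flip}. As there are eight vertices, each occurs exactly four times.

\emph{Flips of an endpoint of a singular edge.} Let $f$ be singular and not a square. In the notation of Lemma~\ref{lem:sing}, let $\theta\in\{\theta_0,\theta_1\}$ have rank 3 and image $U$. Call $g\in E_\C$ \emph{split} if $g=ab$ with $a(P)=b(\ol P)=0$. A reducible element of $E_\C$ is split or divisible by $z$. Elements of $\Omega$ divisible by $z$ give the flip $\theta$ itself.

Put $w=x+iy$. Then $E_\C=\spn(w,z)\otimes\spn(\ol w,z)$, and the split forms are the decomposable tensors. They form the quadric dual to $K_2^+=z^2\odot w\ol w-zw\odot z\ol w$. So $\sum_j c_je_j$ is split if and only if $c_0^2=c_1^2+c_2^2+c_3^2$. For $\theta_1$ and $\theta_0$ the conic $\Omega$ is given, respectively, by
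\[
c_0=0,\ \ \sum_{j=1}^3\frac{c_j^2}{a_j}=0\qquad\text{and}\qquad c_3=0,\ \ \frac{c_0^2}{a_3}+\frac{c_1^2}{a_1-a_3}+\frac{c_2^2}{a_2-a_3}=0.
\]
Hence $\Omega$ contains $\nu$ conjugate pairs of split forms, where $\nu=2$ if the $a_j$ are distinct and $\nu=1$ otherwise.

A pair of split forms divisible by $z$ is $\{g_0,\ol{g_0}\}$ with $g_0=za$ and $a(P)=0$. By Lemma~\ref{lem:sing}(iii) there is exactly one such $g_0\in U_\C$ up to scalars. It spans the kernel of the map that sends a form in $U_\C$ to its linear term at $P$. The quadratic term of $f$ at $P$ is therefore the image of $\theta$ in $\sy(U_\C/\C g_0)$. This is degenerate exactly when $g_0$ is isotropic. So $\delta$ of the $\nu$ pairs are divisible by $z$, where $\delta=0$ if $P$ is a node and $\delta=1$ otherwise.

For each remaining pair, $a\ol b$ and $\ol ab$ restrict on $z=0$ to nonzero multiples of $w^2$ and $\ol w^2$. So the flip $[q]+a\ol b\odot\ol ab$ has rank 3, and its image meets $E$ exactly in $\R q$. Since $\R q$ determines the pair, these flips are distinct. They are adjacent to $\theta$ and share no base-point with it, so they have the parity of $\theta$. Lemma~\ref{lem:flip} now shows that there are exactly $1+\nu-\delta$ vertices of rank 3 and this parity. By \ref{lab:types}, this gives all counts in rows two to seven except the even ones for conjugate conics.

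\emph{Conjugate conics.} Here $\theta_0$ has rank 2. No relation has rank 5, so the image of every other vertex meets $U_0=\im\theta_0$ nontrivially. That vertex therefore spans an edge with $\theta_0$, and it is even exactly when this is a reflection edge.

An edge \eqref{eq:refl} contains $\theta_0$ if and only if $h=u^2$. Then $u\in U_0$ is semidefinite of rank 2 and vanishes at the center. Conversely, each semidefinite $u\in U_0$ of rank 2 gives, after scaling, a decomposition $\theta_0=[q]+[u]$ and a reflection edge $[q]+\gram(u^2)$. By Theorem~\ref{thm:finsler} we may assume
\[
U_0=\spn(x^2+y^2+z^2,\ \alpha x^2+\beta y^2+\gamma z^2).
\]
If $\alpha,\beta,\gamma$ are distinct, there are four nodes and, up to scalars, two such $u$. Otherwise there are two tacnodes and one such $u$.

\emph{Double conics.} If $f=q^2$, every other vertex spans an edge with $[q]$, as the sum has rank at most 4. Reflection edges contain no tensor of rank 1. So the other vertices are the odd endpoints of the singular edges, one for each real line.

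Finally we read off the graphs from Theorem~\ref{thm:adjacent}. Each parity class is a clique. Vertices of rank 3 and opposite parity are joined only by singular edges, and a vertex of rank 3 lies on at most one of these. A vertex of smaller rank lies on all singular edges and is adjacent to every other vertex.
\end{proof}

\section{The Gram spectrahedron}\label{sec:gram}

\subsection{Rank 5 Gram tensors}

For a vertex $\theta$ without base-points, take $\Phi$ as in \ref{lab:cubic} and define the set of real lines
\[
D_\theta=\{\ell\in\P R_1\colon\Phi_\ell\text{ is semidefinite}\}.
\]
Via $\ell\mapsto\Phi_\ell$, it is the projectivization of the cone of psd matrices in $\ker\theta$.

\begin{lem}\label{lem:disc}
The set $D_\theta$ is empty, a point, or a closed convex disc. If it is nonempty, it contains a line with $\rk\Phi_\ell=2$. If $\theta$ is odd, it is a disc.
\end{lem}
\begin{proof}
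The cone is closed, convex and pointed, and it contains no matrix of rank 1. If it contains a definite matrix, it has dimension 3 and its nonzero boundary points have rank 2. Otherwise its relative interior points have rank at most 2 and its relative boundary points have smaller rank. It is then zero or a ray. If $\theta$ is odd, $\im\theta$ contains no nonzero psd form, so its annihilator contains a definite matrix.
\end{proof}

\begin{thm}\label{thm:twofaces}
Let $f$ be any positive definite quartic, let $\ell$ be a real line, and let $k\in\{0,1\}$.
\begin{enumerate}
\item If $k=0$ and $\ell$ passes through a singular point of $f$, then $F_k(\ell)$ is the corresponding singular edge.
\item If $\ell\in D_\theta$ for a base-point-free vertex $\theta$ of parity $1-k$, then $F_k(\ell)=\{\theta\}$.
\item In all other cases $\dim F_k(\ell)=2$.
\end{enumerate}
Every face of dimension $2$ arises from exactly one pair $(k,\ell)$.
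\end{thm}
\begin{proof}
Part (i) follows from \eqref{eq:Fk} and Lemma~\ref{lem:sing}.

For the rest, regard a symmetric bilinear form $B$ on $R_2$ as a linear functional on $\sy R_2$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] On $\mu^{-1}(f)$ we have $B=ct_\ell+c'$ for some constants $c,c'$.
\item[(b)] There is $\Phi\in R_3^\vee$ with $B(\ell a,p)=\Phi(ap)$ for all $a\in R_1$, $p\in R_2$.
\end{itemize}
Indeed, the kernel of restriction to $\ell$ is $\ell R_1\odot R_2$, and $\mu$ maps it onto $\ell R_3$. Both conditions say that $B$ vanishes on the relations in this kernel.

(ii) Put $U=\im\theta$. Suppose first that $\Phi_\ell$ has rank 2, with kernel $\R m$. Then $\ell m\in U$. The space $U|_m$ is annihilated by a definite matrix, so it has type 1. The space $U|_\ell$ has dimension 2, as there are no base-points, and it has type $k$ by Lemma~\ref{lem:parity}. Proposition~\ref{prop:key} gives $F_k(\ell)=\{\theta\}$.

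Suppose now that $\Phi_\ell\succ0$. Then $R_2=U\oplus\ell R_1$. Define
\[
B(u+\ell a,\,u'+\ell a')=\Phi(\ell aa')\qquad(u,u'\in U,\ a,a'\in R_1).
\]
This form is psd with kernel $U$, and it satisfies (b). It is nonnegative on $\gram(f)$ and vanishes there only at $\theta$. By (a), $\{\theta\}$ is $F_0(\ell)$ or $F_1(\ell)$. Thus the two closed sets $\{\ell\in D_\theta\colon\theta\in F_j(\ell)\}$, $j=0,1$, partition the connected set $D_\theta$. The one with $j=k$ is nonempty by Lemma~\ref{lem:disc} and the first case, so it is all of $D_\theta$.

(iii) Assume $\dim F_k(\ell)\ne2$. We show that we are in case (i) or (ii). Let $\theta$ be a relative interior point of $F_k(\ell)$, with image $U$. If $\theta|_\ell$ has rank at most 2, it has type $k$, since $F_0(\ell)$ and $F_1(\ell)$ are disjoint.

If $\rk\theta|_\ell=1$, then $k=0$ and $\theta$ has base-points on $\ell$. This is case (i).

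If $\rk\theta|_\ell=2$, then $\theta$ has rank 3 and parity $1-k$ by Proposition~\ref{prop:key}. So $U=\spn(p_1,p_2,\ell m)$ with $U|_m$ of type 1. The forms $p_1,p_2$ are coprime on both lines, so $U$ has no base-point. The functional $\Phi_\ell$ annihilates $mR_1+U$ and is therefore semidefinite. This is case (ii).

Let $\rk\theta|_\ell=3$, so that $U+\ell R_1=R_2$. Since $\gram(f)$ contains a definite tensor, semidefinite programming duality gives a psd form $B\neq0$ with $B=\pm(t_\ell-t_\ell(\theta))$ on $\mu^{-1}(f)$. From $B(\theta)=0$ we get $U\subset\ker B$. Take $\Phi$ as in (b). It vanishes on $UR_1$, so all $\Phi_a$ lie in $\ker\theta$. The matrix $\Phi_\ell$ represents $B$ on $\ell R_1$, so it is psd and nonzero. Its rank is therefore at least 2.

We claim that $a\mapsto\Phi_a$ is injective. Its kernel lies in the kernel of every $\Phi_a$, in particular in $\ker\Phi_\ell$. If it is nonzero, it is thus a line $\R m=\ker\Phi_\ell$. The $\Phi_a$ then form a 2-dimensional space of symmetric forms on $R_1/\R m$ that contains a definite one. Such a space contains a form of rank 1, which is impossible in $\ker\theta$.

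Hence $\dim\ker\theta\ge3$, and $\theta$ is a vertex of rank 3. Suppose it has a base-point. In the coordinates of Lemma~\ref{lem:sing}(iii) we have $R_2=\R u+l_1R_1+l_2R_1$, so $zR_2\subset UR_1$. Then $\Phi_z=0$, contrary to the claim. So $\theta$ has no base-point, $\Phi$ is the functional of \ref{lab:cubic}, and $\ell\in D_\theta$. By (ii), $\theta$ lies in $F_{1-\pi(\theta)}(\ell)$. Therefore $\pi(\theta)=1-k$, and this is case (ii) again.

For the last assertion, existence was noted in \ref{lab:Fk}. The discussion of $\rk\theta|_\ell\in\{1,3\}$ shows that a face $F_k(\ell)$ of dimension 2 has $\rk\theta|_\ell=2$. Its image is then $X^\perp$ with $\ker X=\R\ell$. This determines $\ell$, and hence $k$.
\end{proof}

Put $\mathcal M_k=\{\ell\in\P R_1\colon\dim F_k(\ell)=2\}$. The faces of dimension 2 are parametrized by $\mathcal M_0\sqcup\mathcal M_1$.

\begin{cor}\label{cor:family}
The sets $D_\theta$ belonging to vertices of equal parity are pairwise disjoint. For every positive definite $f$ the set $\mathcal M_1$ is open and nonempty, so $\gram(f)$ has a two-parameter family of faces of dimension $2$.
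\end{cor}
\begin{proof}
Disjointness follows from Theorem~\ref{thm:twofaces}(ii). The complement of $\mathcal M_1$ is a union of at most four disjoint closed proper subsets of the connected space $\P R_1$.
\end{proof}

A smooth quartic without real points has exactly four real bitangents \cite[Table~1]{psv}. They locate the holes of $\mathcal M_0$.

\begin{thm}\label{thm:bitangents}
If $f$ is smooth, then $\mathcal M_0$ is the complement of four disjoint closed convex discs in $\P R_1$. Each disc contains exactly one real bitangent. This gives a canonical bijection between the odd vertices and the real bitangents.
\end{thm}
\begin{proof}
The first statement follows from Theorems~\ref{thm:graphs} and \ref{thm:twofaces} and Lemma~\ref{lem:disc}. It suffices to find a bitangent in $D=D_\theta$ for each odd vertex $\theta$. Put $U=\im\theta$, and normalize $\ell\in D$ by $\Phi_\ell\succeq0$ and $\tr\Phi_\ell=1$.

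For $\ell\in\partial D$ let $m(\ell)=\ker\Phi_\ell\in\P R_1$. We first show that the loop $\ell\mapsto m(\ell)$ is not contractible. Whenever $\ell m\in U$, Lemma~\ref{lem:parity} shows that one of $\Phi_\ell,\Phi_m$ is semidefinite and the other is indefinite. So $\ell\mapsto m(\ell)$ is a homeomorphism from $\partial D$ onto
\[
\Gamma=\{m\in\P R_1\colon\Phi_m\text{ is singular and indefinite}\}.
\]
Choose an interior point $\ell_0\in D$ and coordinates with $\Phi_{\ell_0}=I$. For $a\notin\R\ell_0$ the eigenvalues of $\Phi_a$ are distinct, since $\ker\theta$ has no matrix of rank 1. We have $a-t\ell_0\in\Gamma$ exactly when $t$ is the middle eigenvalue. Hence $\Gamma$ is a continuous section of the projection from $\ell_0$, and so it is homotopic to a projective line.

For $\ell\in D$ consider the quadratic form $d_\ell(u)=\ell^T\adj(u)\ell$ on $U$, where $u$ is written as a symmetric matrix. It is a positive multiple of $\det(u|_\ell)$. If $\ell$ is an interior point, $U$ maps isomorphically onto the binary quadratic forms, and $d_\ell$ has signature $(1,2)$. If $\ell\in\partial D$, then $U|_\ell$ is a pencil of type 0, and $d_\ell$ has signature $(1,1)$ with kernel $\ell\,m(\ell)$. Let $\lambda_1\le\lambda_2\le0<\lambda_3$ be the eigenvalues of $d_\ell$ for the scalar product defined by $\theta$. On $\partial D$ we have $\lambda_1<\lambda_2=0$.

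Suppose $\lambda_1<\lambda_2$ on all of $D$. Then the $\lambda_2$-eigenspaces form a line bundle on a disc, which has a nowhere vanishing section. Dividing this section by $\ell$ on $\partial D$ lifts the loop $m(\ell)$ to a closed loop in $R_1\smallsetminus\{0\}$. This contradicts the previous step.

So $\lambda_1=\lambda_2$ at some interior point $\ell$. Let $q_1,q_2,q_3$ be an orthonormal eigenbasis, so that $f=\sum_j q_j^2$. The tensor dual to $d_\ell$ is $\sum_j[q_j]/\lambda_j$. On the other hand, the tensor dual to the determinant on binary quadratic forms is a multiple of the relation $K_1$. Hence $q_1^2+q_2^2=-(\lambda_1/\lambda_3)q_3^2$ on $\ell$. Thus $f|_\ell$ is a square, and $\ell$ is a bitangent.
\end{proof}

\subsection{Rank 4 Gram tensors}

The real linear maps preserving $f$ form a compact group. Fix a scalar product on $\R^3$ that is invariant under it. The mirror of a reflection edge is then the orthogonal complement of its center, and each of the two determines the edge.

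\begin{prop}\label{prop:orth}
The centers of distinct reflection edges are orthogonal. In particular, there are at most three reflection edges.
\end{prop}
\begin{proof}
Let $\ell$ be the line through two centers $v\ne v'$, and let $v^*\in\ell$ be the point orthogonal to $v$. By \eqref{eq:refl}, the first edge restricts on $\ell$ to a single tensor. Its image is spanned by the squares of the linear forms vanishing at $v$ and at $v^*$, and it contains no other squares up to scalars. This tensor is the unique end of type 0 of $\gram(f|_\ell)$. The second edge restricts to the same end, so the image also contains a square vanishing at $v'$. Hence $v'=v^*$.
\end{proof}

\begin{thm}\label{thm:edges}
Let $f$ be a smooth psd quartic. Then $\gram(f)$ has at most three edges, and all of them join even vertices. If there are exactly two, they are disjoint. There are three if and only if, in suitable coordinates, $f=Q(x^2,y^2,z^2)$ with a positive definite quadratic form $Q$. In that case they have a common endpoint. Each of the numbers $0,1,2,3$ occurs.
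\end{thm}
\begin{proof}
There are no singular edges, so the first claim follows from Proposition~\ref{prop:orth} and Theorem~\ref{thm:adjacent}.

Suppose there are at least two edges. Choose orthogonal coordinates in which all centers are coordinate points. Then $f$ is even in each variable. After rescaling,
\[
f=Q(x^2,y^2,z^2)=x^4+y^4+z^4+2ay^2z^2+2bx^2z^2+2cx^2y^2.
\]
The images of two of the edges intersect in $\spn(x^2,y^2,z^2)$. The only tensor in $\mu^{-1}(f)$ with image in this space is $Q$. So the two edges meet if and only if $Q\succeq0$. As $f$ is smooth, this means $Q\succ0$. For any positive definite $Q$, completing the square in each variable gives three edges with endpoint $Q$.

It remains to show that three edges force $Q\succ0$. The edge with center $(0:0:1)$ has
\[
h=(1-b^2)x^4+2(c-ab)x^2y^2+(1-a^2)y^4
\]
in \eqref{eq:refl}, and the others are obtained by symmetry. Positivity gives $|a|,|b|,|c|<1$. Write $(a,b,c)=(\cos\alpha,\cos\beta,\cos\gamma)$ with angles in $(0,\pi)$. Positivity of $h$ also gives $c-ab>-\sin\alpha\sin\beta$, that is, $\cos\gamma>\cos(\alpha+\beta)$. Hence $\gamma<\alpha+\beta$. The two symmetric inequalities give $|\alpha-\beta|<\gamma$. Therefore
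\[
\det Q=\bigl(\cos\gamma-\cos(\alpha+\beta)\bigr)\bigl(\cos(\alpha-\beta)-\cos\gamma\bigr)>0,
\]
and $Q\succ0$.

We turn to examples. A generic quartic is invariant under no reflection, so it has no edge. The Fermat quartic has three.

For small $\varepsilon\ne0$, the smooth quartic $(z^2+\varepsilon(x^2+xy))^2+x^4+y^4$ has an edge with center $(0:0:1)$. A second edge would give a reflection of the $(x,y)$-plane preserving both $x^4+y^4$ and $x^2+xy$. The reflections preserving $x^4+y^4$ send $(x,y)$ to $\pm(x,-y)$ or $\pm(y,x)$, and none of them preserves $x^2+xy$. So there is exactly one edge.

Finally take $a=b=\frac34$ and $c=0$. All principal minors of $Q$ are nonzero, so $f$ is smooth. The identity
\[
f=\bigl(x^2+\tfrac34z^2\bigr)^2+y^4+\tfrac32y^2z^2+\tfrac7{16}z^4
\]
and its image under $x\leftrightarrow y$ give two edges. Since $\det Q=-\frac18$, there is no third.
\end{proof}

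\begin{thm}\label{thm:singedges}
For the seven singular types, in the order of Theorem~\ref{thm:graphs}, the number of edges is
\[
1\text{ or }2,\qquad 1,\qquad 2,\qquad 1,\qquad 4,\qquad 2,\qquad \infty.
\]
In particular, a positive definite quartic that is not a square has at most four edges. Equality holds exactly for two conjugate conics meeting transversally.
\end{thm}
\begin{proof}
There is one singular edge for each conjugate pair of singular points. Reflection edges \eqref{eq:refl} in which $h$ is a square occur only for two distinct conjugate conics. We counted them in the proof of Theorem~\ref{thm:graphs}: two for four nodes, and one for two tacnodes.

Suppose $f$ is singular and has a reflection edge in which $h$ is not a square. Then $h$ has simple roots. A singular point satisfies $z(z^2+p)=0$. If $z^2+p=0$ there, both partial derivatives of $h$ vanish, which forces $x=y=0$ and then $z=0$. So all singular points lie on the mirror. There are therefore exactly two of them, and they determine the edge.

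Move one of them to $P=(1:i:0)$ by a change of $x,y$. Then $f=z^4+2pz^2+cr^2$ with $c>0$. If $p(P)=0$, then $p\in\R r$ and $h=cr^2-p^2$ is a square. So $p(P)\neq0$, and $P$ is a node. Thus such an edge occurs only for quartics with two nodes, and at most once.
\end{proof}

Both values for two nodes occur: $r^2+tx^2z^2+z^4$ has two edges for $t=1$ and one for $t=3$.

We can now extend the dimension table at the end of \cite{vill}, whose positive-dimensional families are computed there for generic $f$.

\begin{cor}\label{cor:strata}
Let $f$ be positive definite and not a square. Apart from at most one point of rank $2$, the boundary of $\gram(f)$ is the union of the following sets. All except possibly the third are nonempty.
\begin{center}\upshape
\begin{tabular}{c|c|c}
rank & dimension of the supporting face & dimension of the set\\ \hline
3&0&0\\
4&0&3\\
4&1&1\\
5&0&5\\
5&2&4
\end{tabular}
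\end{center}
If $f$ is a square, there is no extreme point of rank $4$.
\end{cor}
\begin{proof}
The list is complete by Proposition~\ref{prop:images} and \ref{lab:types}. Rows one and three follow from Theorems~\ref{thm:graphs}, \ref{thm:edges} and \ref{thm:singedges}. Row five follows from Corollary~\ref{cor:family}, as distinct faces have disjoint relative interiors.

There are infinitely many faces of dimension 2, and only finitely many can be convex hulls of vertices. So one of them has an extreme point of rank 4. The extreme points of rank 4 are the tensors of rank 4 outside the finitely many edges, and they have no base-points by Lemma~\ref{lem:sing}. Let $U$ be the image of one of them. The tensors of rank 4 form a manifold of dimension 18 with tangent space $U\odot R_2$. Since $U$ contains a 3-dimensional subspace without base-points, $UR_2=R_4$. So $\mu$ is a submersion on this manifold at the given point, and row two has dimension $18-15=3$. The boundary has dimension 5, which leaves dimension 5 for row four.

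If $f=q^2$ and $\theta\in\gram(f)$ has rank 4, then the relation $\theta-[q]$ cannot have rank 5. So $q\in\im\theta$, and $\theta$ is not extreme.
\end{proof}

\begin{example}
The even vertices of the Fermat quartic $x^4+y^4+z^4$ are
\[
\theta=[x^2]+[y^2]+[z^2],\qquad \theta_z=[x^2-y^2]+2[xy]+[z^2],
\]
and the two tensors $\theta_x,\theta_y$ obtained by permuting the variables. The three edges join $\theta$ to the other three. Vill \cite[\S5]{vill} observed that the second $K_4$ contains no edge despite the large automorphism group. By Theorem~\ref{thm:edges}, this holds for the odd $K_4$ of every smooth quartic.

The image of $\theta$ contains a definite form, so $D_\theta$ is empty. For $\theta_z$, the only psd matrix in the kernel is, up to scalars, $\Phi_z=\diag(1,1,0)$. Thus $\mathcal M_1$ consists of all real lines except the three coordinate lines. The set $\mathcal M_0$ is the complement of four discs around the real bitangents $x\pm y\pm z$.
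\end{example}

\end{document}
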